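\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\B}{\mathcal{B}}

\title{Minimal Tropical Bases without Pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yu and Yuster that determines the unique minimal tropical bases of graphic matroids, cographic matroids, and $R_{10}$. The proof rests on one equation between vectors and covers every simple binary matroid. We also prove their theorem on tropical rank directly, and show that its conjectured converse is false.
\end{abstract}

\maketitle

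\section{Introduction}

Write $\TT = \RR \cup \{\infty\}$ for the \emph{tropical semiring}, whose operations are minimum and addition. A vector $a \in \TT^n$ \emph{excludes} a point $x \in \TT^n$ if the smallest of the numbers $a_j + x_j$ occurs only once. The points that are not excluded make up the \emph{tropical hyperplane} of $a$. A \emph{tropical basis} of a tropical linear space is a family of vectors whose hyperplanes intersect in exactly that space. In the \emph{constant coefficient} case the space is defined by the circuits of a matroid, and one asks which of these circuits are needed.

The main theorem of Yu and Yuster \cite[Section 3]{YY} answers this question for simple graphic matroids, simple cographic matroids, and $R_{10}$. Each of them has a unique minimal tropical basis, which they describe explicitly. Their proof treats the three classes separately. It uses a reduction to $0/1$ points and a lemma on \emph{pasting}, that is, on taking the symmetric difference of two circuits with one common element.

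Nakajima \cite[Theorem 4]{Na} extended the uniqueness statement to all simple binary matroids, again by pasting. The shortest earlier proof we know is due to Hochst\"attler \cite[Theorem 1 and Corollary 1]{Ho}. He starts from the $0/1$ form of the problem and takes a shortest circuit excluding a given point. If this circuit is not a flat, he splits it into two shorter ones, using the partition of a double circuit and the fact that this partition has at most three parts in a binary matroid. Splitting was used in a similar way by Cordovil, Forge, and Klein \cite[Lemma 2.1 and Theorem 2.5]{CFK}. The corresponding statement about closure operators goes back to Wild \cite{W1}, as reported in \cite[Section 4.1.4]{W2}; see also \cite[Theorem 17]{BBM}.

In Section 2 we give a proof in which no circuit is split or pasted. We choose a minimal subspace that witnesses the exclusion of a point, and a single equation shows that the matroid elements in this subspace form a circuit. There are no preliminary lemmas, and the only tool is the exchange of a vector into a basis. In Section 3 we read off the three explicit descriptions of \cite{YY}. Section 4 is independent of the others. There we reprove the theorem of \cite{YY} on tropical rank without the result on Kapranov rank that it originally relied on, and we give a counterexample to its converse.

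\section{The constant coefficient case}

Let $M$ be a simple matroid on a finite set $E$, and regard a point $x \in \TT^E$ as an assignment of weights to the elements. A circuit \emph{excludes} $x$ if it has exactly one element of minimum weight. The points excluded by no circuit form the \emph{Bergman fan} of $M$. Thus a set $\B$ of circuits is a tropical basis when every point excluded by some circuit is excluded by a member of $\B$. Passing to tropical projective space, as in \cite{YY}, does not affect this condition. A circuit is \emph{closed} if it spans no element outside itself.

When $M$ is \emph{binary}, we take $E$ to be a set of distinct non-zero vectors over $\FF_2$. The circuits are then the minimal non-empty subsets with sum zero.

\begin{theorem}\label{binary}
A set of circuits of a simple binary matroid is a tropical basis if and only if it contains every closed circuit. Hence the closed circuits form the unique minimal tropical basis.
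\end{theorem}

\begin{proof}
Closed circuits are sufficient: Let $x$ be excluded by a circuit of minimum weight $m$. Call an element of $E$ \emph{heavy} if its weight exceeds $m$, and \emph{light} otherwise. The circuit shows that some subspace spanned by heavy elements contains a light element. Let $W$ be a minimal such subspace.

Take any light $e \in W$ and any basis $B$ of $W$ made of heavy elements. By minimality, no coordinate of $e$ in the basis $B$ is zero. Over $\FF_2$ this means
\begin{equation}\label{key}
e = \sum_{b \in B} b .
\end{equation}
The right side does not depend on $e$, so $W$ has only one light element. The left side does not depend on $B$, so $W$ has no heavy element outside $B$: being non-zero, such an element could replace one vector of $B$, and this would change the sum. Therefore $E \cap W = B \cup \{e\}$. This closed set is a circuit by \eqref{key}, and it excludes $x$ because $e$ is its only light element.

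Closed circuits are necessary: Let $C$ be a closed circuit and let $e \in C$. Put weight $1$ on $C \setminus \{e\}$ and weight $0$ everywhere else. Then $C$ excludes this point. If a circuit $D$ excludes it, then all but one element of $D$ have weight $1$ and so lie in $C$. They span the remaining element, which must also lie in $C$ because $C$ is closed. Hence $D \subseteq C$, and so $D = C$.
\end{proof}

The weights in the second half are those of \cite{YY}, and that half appears in this generality as \cite[Proposition 2]{Ho}. In the first half, dividing the weights at $m$ is an idea from the proof of \cite[Lemma 3]{YY}, and the choice of $W$ is analogous to the choice of a shortest circuit in \cite{Ho}. The new step is to read \eqref{key} in both directions.

This step asks very little of the matroid, and we can say exactly how little. The rest of this section is not needed later.

\begin{proposition}\label{general}
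For a simple matroid $M$, the following are equivalent.
\begin{enumerate}
\item[(a)] No two circuits of $M$ have a symmetric difference of size two.
\item[(b)] In every restriction of $M$, the closed circuits form the unique minimal tropical basis.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (a) is inherited by restrictions, so to deduce (b) it is enough to consider $M$ itself. Follow the proof of Theorem \ref{binary} with flats in place of subspaces. Instead of \eqref{key}, minimality gives that $B \cup \{e\}$ is a circuit for every choice of $e$ and $B$. A second light element of $W$, or a heavy element exchanged into $B$, would then violate (a). The rest is unchanged.

If (a) fails, there are distinct circuits $I \cup \{e\}$ and $I \cup \{f\}$. Restrict $M$ to their union. Neither of them is closed, and every other circuit contains both $e$ and $f$. The point with weight $1$ on $I$ and weight $0$ on $e$ and $f$ is excluded by these two circuits only, so (b) fails.
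\end{proof}

\begin{example}
Take the rank $2$ matroid with parallel classes $1$, $23$, $45$, and $67$. Its dual has the circuits $234567$, $14567$, $12367$, and $12345$, and satisfies (a). The last three circuits are closed and the first is not, so the last three form the unique minimal tropical basis. Any two circuits share at least three elements, so no argument by pasting could show that the first circuit is redundant. \qed
\end{example}

\section{Regular matroids}

Regular matroids are binary, so Theorem \ref{binary} applies to all the simple ones. To obtain Theorem 8, Theorem 9, and Proposition 10 of \cite{YY}, it remains to recognize the closed circuits. In each case we use a standard representation over $\FF_2$.

\subsection{Graphic Matroids}

Let $G$ be a simple graph. Its graphic matroid has the edges as elements and the cycles as circuits. It is represented by sending the edge $uv$ to $u+v$, in the vector space over $\FF_2$ that has the vertices as a basis.

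\begin{theorem}
The induced cycles of $G$ form the unique minimal tropical basis of its graphic matroid.
\end{theorem}

\begin{proof}
If $u$ and $v$ lie on a cycle, then $u+v$ is the sum of the edges of a path in that cycle. No vector in the span of the cycle involves any other vertex. So a cycle spans exactly the edges with both ends on it, and it is closed if and only if it is induced.
\end{proof}

\subsection{Cographic Matroids}

Let $G$ be a connected graph. The circuits of its cographic matroid are the minimal edge cuts, and removing such a cut leaves two components. As in \cite{YY}, we assume that $G$ is $3$-edge-connected, which says that the matroid is simple. A \emph{bridge} is an edge lying on no cycle. A connected graph without bridges, possibly a single vertex, is \emph{$2$-edge-connected}.

\begin{theorem}
The minimal edge cuts of $G$ that leave two $2$-edge-connected components form the unique minimal tropical basis of its cographic matroid.
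\end{theorem}

\begin{proof}
Let $Z \subseteq \FF_2^E$ be the cycle space of $G$, which consists of the edge-disjoint unions of cycles. Represent each edge by its coordinate function on $Z$. A set $X$ of edges spans an edge $f \notin X$ if and only if $f$ vanishes wherever all members of $X$ vanish, that is, if and only if $f$ is a bridge of $G \setminus X$. Deleting edges one at a time, we see that $X$ is independent exactly when $G \setminus X$ is connected, so these functions do represent the cographic matroid. A minimal cut $C$ is therefore closed if and only if $G \setminus C$ has no bridge.
\end{proof}

\subsection{The matroid $R_{10}$}

The elements of $R_{10}$ are the ten edges of $K_5$, and its circuits are the $4$-cycles and their complements. It is represented by sending $uv$ to $(u+v,1) \in \FF_2^5 \times \FF_2$. Indeed, a set of edges has sum zero exactly when its size and all its degrees are even. This property is preserved by complementation, holds for no set of two edges, and holds for a set of four edges just when it is a $4$-cycle. The minimal non-empty sets with sum zero are thus the thirty listed.

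\begin{proposition}
The fifteen $4$-cycles form the unique minimal tropical basis of $R_{10}$.
\end{proposition}

\begin{proof}
In the span of a $4$-cycle $\{a,b,c,d\}$, the vectors with last coordinate $1$ are $a$, $b$, $c$, and $a+b+c=d$. Hence the $4$-cycles are closed. All ten vectors lie in the $5$-dimensional space where the first five coordinates sum to zero. A circuit with six elements spans this space, so it is not closed.
\end{proof}

\section{Non-constant coefficient case}

Let $K$ be the field of Puiseux series in $t$, with complex coefficients and real exponents as in \cite{YY}. The map $\deg : K \to \TT$ takes a series to its lowest exponent and takes $0$ to $\infty$. We apply it to vectors and matrices entry by entry. The tropical linear space of a non-zero subspace $L \subseteq K^n$ is $\deg(L)$. Vectors in $L^\perp$ form a \emph{tropical basis} for $L$ if the tropical hyperplanes of their degrees intersect in $\deg(L)$.

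A square matrix $(a_{ij})$ over $\TT$ is \emph{tropically non-singular} if the minimum of $\sum_i a_{i\sigma(i)}$ over all permutations $\sigma$ is finite and attained only once. The \emph{tropical rank} of a matrix is the largest size of such a submatrix.

The next statement is \cite[Theorem 12]{YY}. It is deduced there from the comparison of tropical and Kapranov rank in \cite[Theorem 5.5]{DSS}. One could instead use the theorem that tropically independent columns contain a non-singular maximal submatrix, for which see \cite{Iz} and \cite[Theorem 4.12]{AGG}. We need neither result. Perturbing one point of $\deg(L)$ produces a triangular pattern, which is a familiar certificate of non-singularity.

\begin{theorem}\label{rank}
Let $L \subseteq K^n$ be a non-zero subspace of dimension $n-k$ with no vanishing Pl\"ucker coordinate. Suppose that the rows of a matrix $A$ are non-zero vectors in $L^\perp$ that form a tropical basis for $L$. Then every set of $k$ columns of $\deg(A)$ has tropical rank $k$.
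\end{theorem}

\begin{proof}
Let $J$ be a set of $k \geq 1$ columns, and choose a column $b \notin J$. By hypothesis, $L$ projects isomorphically onto any $n-k$ coordinates. So the vectors of $L$ supported in $J \cup \{b\}$ are the multiples of one vector $v$, whose support is all of $J \cup \{b\}$. For the same reason, every row of $A$ has a non-zero entry in $J$. Put $x = \deg(v)$. For a row $a$ of $\deg(A)$, let $S(a)$ be the set of columns $j$ at which $a_j + x_j$ is smallest. This minimum is finite, and $|S(a)| \geq 2$ because $x \in \deg(L)$.

Given a non-empty set $I \subseteq J$, lower the coordinates of $x$ in $I$ by a small $\varepsilon > 0$. The new point is not the degree of a multiple of $v$, so it lies outside $\deg(L)$, and some row $a$ excludes it. At the new point, this row attains its minimum on $S(a) \cap I$ if that set is non-empty, and on $S(a)$ otherwise. Hence $|S(a) \cap I| = 1$.

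Begin with $I = J$, remove from $I$ the column just found, and repeat. We obtain rows $a^1, \dots, a^k$ and an ordering $j_1, \dots, j_k$ of $J$ such that
$$
S(a^r) \cap \{j_r, \dots, j_k\} = \{j_r\} \quad \text{for all } r .
$$
In particular the rows are distinct. In this $k \times k$ submatrix, add $x_j$ to each column $j$ and subtract $\min_j (a^r_j + x_j)$ from each row $r$. All permutation sums change by the same constant. The resulting matrix is non-negative, zero on the diagonal, and positive above it, so the identity is the only minimizing permutation.
\end{proof}

Yu and Yuster conjectured the converse \cite[Conjecture 13]{YY}. The following example disproves it.

\begin{example}
Let $L \subseteq K^4$ be spanned by $(1,1,1,1)$, so that $k=3$. Consider
$$
A = \begin{pmatrix}
1 & -1 & 0 & 0 \\
0 & 0 & 1 & -1 \\
1 & -1-t & t & 0 \\
t & 0 & 1 & -1-t
\end{pmatrix},
\qquad
\deg(A) = \begin{pmatrix}
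0 & 0 & \infty & \infty \\
\infty & \infty & 0 & 0 \\
0 & 0 & 1 & \infty \\
1 & \infty & 0 & 0
\end{pmatrix}.
$$
The rows of $A$ lie in $L^\perp$. For the columns $134$ or $234$ take the rows $123$, and for the columns $123$ or $124$ take the rows $124$. Each of these submatrices of $\deg(A)$ has exactly one finite permutation sum, so any three columns have tropical rank $3$. However, no row excludes the point $(1,1,0,0)$, which is not in $\deg(L)$. Thus the rows of $A$ are not a tropical basis. \qed
\end{example}

The last two rows in this example do not have minimal support in $L^\perp$.

\begin{problem}
Does the converse of Theorem \ref{rank} hold when every row of $A$ has minimal support in $L^\perp$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AGG}
M. Akian, S. Gaubert, and A. Guterman,
\emph{Tropical polyhedra are equivalent to mean payoff games},
arXiv:0912.2462.

\bibitem{BBM}
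K. B\'erczi, E. Boros, and K. Makino,
\emph{Matroid Horn functions},
arXiv:2301.06642.

\bibitem{CFK}
R. Cordovil, D. Forge, and S. Klein,
\emph{How is a chordal graph like a supersolvable binary matroid?},
arXiv:math/0212099.

\bibitem{DSS}
M. Develin, F. Santos, and B. Sturmfels,
\emph{On the rank of a tropical matrix},
arXiv:math/0312114.

\bibitem{Ho}
W. Hochst\"attler,
\emph{On simple matroids with a unique minimal tropical basis},
arXiv:2406.14244.

\bibitem{Iz}
Z. Izhakian,
\emph{The tropical rank of a tropical matrix},
arXiv:math/0604208.

\bibitem{Na}
Y. Nakajima,
\emph{Minimal tropical basis for Bergman fan of matroid},
arXiv:1901.06893.

\bibitem{W1}
M. Wild,
\emph{A theory of finite closure spaces based on implications},
Adv. Math. \textbf{108} (1994), 118--139.

\bibitem{W2}
M. Wild,
\emph{The joy of implications, aka pure Horn formulas: mainly a survey},
arXiv:1411.6432.

\bibitem{YY}
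J. Yu and D. S. Yuster,
\emph{Representing tropical linear spaces by circuits},
arXiv:math/0611579.

\end{thebibliography}

\end{document}
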